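\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{{\boldsymbol F}}
\newcommand{\GG}{{\boldsymbol G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\DM}{\mathcal{DM}^1(\overline\Omega)}
\newcommand{\res}{\mathbin{\llcorner}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Kato's Inequality and Conormal Derivatives]{Kato's Inequality, Conormal Derivatives\\ and the Brezis--Ponce Problems\\ for Quasilinear Equations in Rough Domains}
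\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Kato's inequality is an identity on the boundary of every bounded uniform domain, for every operator of $p$-Laplace type with measurable coefficients, $1<p<\infty$. More precisely, let $u$ be a finite-energy solution, or a limit of such solutions, with measure data in the domain and on its boundary. Then $u$ has an approximate limit at almost every boundary point with respect to its conormal derivative, and the conormal derivative of $u^+$ is the restriction of that of $u$ to an explicit set. This answers, in this generality, two questions that Brezis and Ponce raised for the Laplacian. Ancona answered them for linear operators with H\"older coefficients in $C^{1,\alpha}$ domains, while for the $p$-Laplacian only an inequality was known. The main step is to show that the zero set of a non-negative solution has density zero at almost every point with respect to its conormal derivative. The results also hold at the one-sided boundary points of a John domain, and they can fail at the remaining points.
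\end{abstract}
\maketitle

\section{Introduction}

Kato's inequality \cite{Kato} asserts that $\Delta u^+\ge \one_{\{u>0\}}\Delta u$ in the sense of distributions whenever $u$ and $\Delta u$ are locally integrable, where $u^+=\max\{u,0\}$. It was extended in \cite{BP04} to functions whose Laplacian is a measure. Inside a domain the inequality is usually strict: if $u$ is smooth and $0$ is a regular value, the two sides differ by the measure $|\nabla u|\,\mathcal H^{n-1}$ on the nodal set. This paper studies whether such an excess can be located on the boundary.

The question goes back to Brezis and Ponce \cite{BP08}. Let $\Omega$ be smooth and bounded, and let $u\in W^{1,1}(\Omega)$ be such that $\Delta u$ and the exterior normal derivative $\partial_\nu u$ are finite measures. They proved that $u^+$ has the same properties, and posed two problems:
\begin{enumerate}
\item[(P1)] Is $|\partial_\nu u^+|\le|\partial_\nu u|$ as measures on $\partial\Omega$?
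\item[(P2)] If $\partial_\nu u\in L^1(\partial\Omega)$, is $\partial_\nu u^+\in L^1(\partial\Omega)$, and is it given by
\begin{equation}\label{eq:BP}
\partial_\nu u^+=\one_{\{u>0\}}\,\partial_\nu u+\one_{\{u=0\}}\min\{\partial_\nu u,0\}\,?
\end{equation}
\end{enumerate}
Both were solved affirmatively by Ancona \cite{Ancona}, whose potential-theoretic proof covers linear operators with H\"older continuous coefficients in $C^{1,\alpha}$ domains. For the $p$-Laplacian in a smooth domain, Horiuchi and Kumlin \cite{HK} considered limits of finite-energy solutions. They showed that the conormal derivative of $u^+$ is a finite measure and, for integrable data, that \eqref{eq:BP} holds with ``$\le$''. This leaves room for a negative and possibly singular defect, so it gives neither (P1) nor (P2). To our knowledge, both problems have remained open for every $p\ne2$ (even in a ball), for linear operators with measurable coefficients, and for the Laplacian in Lipschitz domains.

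We settle these cases together. The operator enters only through its flux $\FF=\mathcal A(x,u,\nabla u)$, of which we require
\begin{equation}\label{eq:ell}
\FF\cdot\nabla u\ge\Lambda^{-1}|\nabla u|^p,\qquad |\FF|\le\Lambda|\nabla u|^{p-1}\qquad\text{a.e. in }\Omega,
\end{equation}
for some $1<p<\infty$ and $\Lambda\ge1$. No continuity, symmetry, homogeneity or monotonicity of $\mathcal A$ is assumed. The conormal derivative of $u$ is the normal trace $\FF\cdot\nu$, and that of $u^+$ is the normal trace of $\one_{\{u>0\}}\FF$. Our main result, Theorem \ref{thm:main}, applies in every bounded uniform domain to a class of solutions containing those of \cite{BP08,HK}. It states that $u$ has an approximate limit $u^*$ at $|\FF\cdot\nu|$--a.e.\ boundary point, and that
\begin{equation}\label{eq:intro}
(\one_{\{u>0\}}\FF)\cdot\nu=\one_{\{u^*>0\}}\,(\FF\cdot\nu)-\one_{\{u^*=0\}}\,(\FF\cdot\nu)^- .
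\end{equation}
The boundary may be fractal, and the measure $\FF\cdot\nu$ may charge sets of zero capacity.

Identity \eqref{eq:intro} is deduced from a statement about one non-negative solution, Theorem \ref{thm:density}: its zero set has density zero at almost every point with respect to its conormal derivative. Near such a point the interior sources are negligible compared with the flux through the boundary, and this flux forces the solution to be large away from the boundary. A Harnack inequality in measure then spreads positivity. Since $u^+$ and $u^-$ cannot both have this property at one point, their conormal derivatives are mutually singular.

The paper is organized in the following way. In \S\ref{sec:prelim} we introduce the domains and the solutions under consideration. The main theorems are stated in \S\ref{sec:main}. In \S\ref{sec:est} we derive estimates at a single scale, which are iterated in \S\ref{sec:density} to prove Theorem \ref{thm:density}. The proof of Theorem \ref{thm:main} and its consequences, including the solution of (P1)--(P2), are given in \S\ref{sec:proof}. Finally, \S\ref{sec:ex} contains examples concerning the hypotheses.

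\section{Elliptic Pairs and Conormal Derivatives}\label{sec:prelim}

\subsection{Preliminary notions}
Throughout, $\Omega\subset\R^n$ is a bounded domain with $n\ge2$. We write $d(y)=\dist(y,\partial\Omega)$ and $\Omega_r(x)=\Omega\cap B_r(x)$, where balls are open. Sets such as $\{u>t\}$ are understood as subsets of $\Omega$ when $u$ is defined in $\Omega$. The Jordan decomposition of a signed measure is written $m=m^+-m^-$.

A measurable set $A$ has \emph{density zero} at $x$ if $|A\cap B_r(x)|=o(r^n)$ as $r\to0$. We say that $u$ has the \emph{approximate limit} $u^*(x)\in[-\infty,\infty]$ at $x\in\partial\Omega$ if $\{u\le t\}$ has density zero at $x$ for every real $t<u^*(x)$, and $\{u\ge t\}$ has density zero at $x$ for every real $t>u^*(x)$.

The domain $\Omega$ is \emph{uniform} if there is $A\ge1$ such that any $y,z\in\Omega$ are joined in $\Omega$ by a curve of length at most $A|y-z|$ whose points $w$ satisfy $d(w)\ge A^{-1}\min\{|w-y|,|w-z|\}$. Examples are Lipschitz domains, NTA domains and the interior of the von Koch snowflake. By the extension theorem of Jones \cite{Jones}, restrictions of functions in $C^\infty(\R^n)$ are dense in $W^{1,p}(\Omega)$ when $\Omega$ is uniform.

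The domain $\Omega$ is a \emph{John domain} if there are $x_0\in\Omega$ and $c\in(0,1]$ such that every $y\in\Omega$ is joined to $x_0$ by a curve $\xi$ in $\Omega$, parametrized by arc length from $y$, with $d(\xi(s))\ge cs$. Bounded uniform domains are John domains. In a John domain, the Sobolev and Poincar\'e inequalities
\begin{equation}\label{eq:sob}
\|w\|_{L^{n/(n-1)}(\Omega)}\le C\|w\|_{W^{1,1}(\Omega)},\qquad
\|w-w_\Omega\|_{L^p(\Omega)}\le C\|\nabla w\|_{L^p(\Omega)}
\end{equation}
hold for $w$ in $W^{1,1}(\Omega)$ and $W^{1,p}(\Omega)$ respectively, where $w_\Omega$ is the mean of $w$; see \cite{Boj}. We also need two standard geometric facts.

\begin{lemma}\label{lem:john}
Let $\Omega$ be a John domain, and set $r_0=\min\{1,d(x_0)\}$.
\begin{enumerate}
\item[\rm(i)] There is $c_1>0$ such that $|\Omega_r(x)|\ge2c_1r^n$ for all $x\in\partial\Omega$ and $r\le r_0$.
\item[\rm(ii)] For every $\eps>0$ there is $\eta>0$ such that $|\{y\in B_r(x):d(y)<\eta r\}|\le\eps r^n$ for all $x\in\partial\Omega$ and $r\le r_0$.
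\end{enumerate}
\end{lemma}

\begin{proof}
If $\xi$ is the curve starting from a point of $\Omega_{r/3}(x)$, then $B_{cr/3}(\xi(r/3))\subset\Omega_r(x)$. This gives (i).

Suppose that (ii) fails for some $\eps$ along $x_j$, $r_j$ and $\eta_j\to0$. A subsequence of the compact sets $Z_j=r_j^{-1}(\partial\Omega-x_j)\cap\overline{B_2(0)}$ converges in the Hausdorff distance to a compact set $Z$. By the previous inclusion, every ball $B_\rho(z)$ with $z\in Z$ and $\rho\le1$ contains a ball of radius $c\rho/3$ disjoint from $Z$. Hence $Z$ has no Lebesgue density points, and $|Z|=0$. But every neighborhood of $Z$ contains the sets $\{y\in B_1(0):\dist(y,Z_j)<\eta_j\}$ for large $j$, and these have measure greater than $\eps$. This is a contradiction.
\end{proof}

By (i), approximate limits are unique at boundary points of a John domain.

\begin{definition}\label{def:onesided}
A point $x\in\partial\Omega$ is \emph{one-sided} if there is $K\ge1$ with the following property. For every $\eta>0$ there is $\eta'\in(0,1]$ such that, for all $0<r<\eta'$, any two points of $\{y\in\Omega_r(x):d(y)\ge\eta r\}$ are joined by a curve in $\{y\in\Omega_{Kr}(x):d(y)\ge\eta'r\}$.
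\end{definition}

Every boundary point of a uniform domain is one-sided, with $K=1+2A$ and $\eta'=\min\{1,\eta/(2A)\}$. Indeed, a point of the uniform curve within distance $\eta r/2$ of an endpoint satisfies $d\ge\eta r/2$, and any other point satisfies $d\ge\eta r/(2A)$.

\subsection{Normal traces and elliptic pairs}
We use the distributional normal trace from the theory of divergence-measure fields (see \cite{CF,CIT}), with the sign of the exterior normal.

\begin{definition}
A field $\FF\in L^1(\Omega,\R^n)$ belongs to $\DM$ if there is a finite signed measure $\mu_\FF$ on $\R^n$ such that
\begin{equation}\label{eq:GG}
\int_\Omega\FF\cdot\nabla\varphi\dd y=\int\varphi\dd\mu_\FF\qquad\text{for any }\varphi\in C^1_{\rm c}(\R^n).
\end{equation}
Its \emph{normal trace} is the measure $\FF\cdot\nu:=\mu_\FF\res\partial\Omega$.
\end{definition}

The measure $\mu_\FF$ is supported in $\overline\Omega$ and equals $-\div\FF$ in $\Omega$. For $\FF=|\nabla u|^{p-2}\nabla u$, the measure $\FF\cdot\nu$ is the conormal derivative as defined in \cite{BP08,HK}. By mollification, \eqref{eq:GG} holds for compactly supported Lipschitz functions. The choice $\varphi(y)=\min\{r,(2r-|y-x|)^+\}$ gives
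\begin{equation}\label{eq:coarea}
\int_r^{2r}\mu_\FF(B_t(x))\dd t=-\int_{\Omega_{2r}(x)\setminus\Omega_r(x)}\FF(y)\cdot\frac{y-x}{|y-x|}\dd y.
\end{equation}
This is an elementary case of the coarea formula for normal traces \cite[Theorem 4.1]{CIT}.

Let $T_k(s)=\max\{-k,\min\{s,k\}\}$. If $u\colon\Omega\to\R$ is measurable and $T_k(u)\in W^{1,p}(\Omega)$ for all $k$, we set $\nabla u=\nabla T_k(u)$ on $\{|u|<k\}$.

\begin{definition}\label{def:pair}
We call $(u,\FF)$ an \emph{elliptic pair} if $T_k(u)\in W^{1,p}(\Omega)$ for all $k>0$, $\FF\in L^1(\Omega,\R^n)$, and \eqref{eq:ell} holds. The pair is \emph{admissible} if there is a finite non-negative measure $\sigma$ on $\R^n$ such that
\begin{equation}\label{eq:adm}
\int_\Omega h'(u)\,\varphi\,\FF\cdot\nabla u\dd y+\int_\Omega h(u)\,\FF\cdot\nabla\varphi\dd y\le\int\varphi\dd\sigma
\end{equation}
for every non-negative $\varphi\in C^1_{\rm c}(\R^n)$ and every non-decreasing $h\in C^1(\R)$ such that $|h|\le1$ and $h'$ has compact support.
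\end{definition}

Condition \eqref{eq:adm} is what one obtains by testing an equation with measure data against $h(u)\varphi$. The next lemma shows that the usual solutions satisfy it.

\begin{lemma}\label{lem:class}
Let $(u,\FF)$ be an elliptic pair.
\begin{enumerate}
\item[\rm(i)] If $\Omega$ is uniform, $u\in W^{1,p}(\Omega)$ and $\FF\in\DM$, then $(u,\FF)$ is admissible with $\sigma=|\mu_\FF|$.
\item[\rm(ii)] Let $(u_j,\FF_j)$ be admissible pairs with $\sup_j\sigma_j(\R^n)<\infty$. If $u_j\to u$ and $\nabla u_j\to\nabla u$ a.e., and $\FF_j\to\FF$ in $L^1(\Omega,\R^n)$, then $(u,\FF)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $u_j\in C^\infty(\R^n)$ converging to $u$ in $W^{1,p}(\Omega)$ and a.e. Then $\int_\Omega\FF\cdot\nabla(h(u_j)\varphi)\dd y\le\int\varphi\dd|\mu_\FF|$ by \eqref{eq:GG}. We can pass to the limit because $\FF\in L^{p/(p-1)}$ and $h(u_j)\varphi\to h(u)\varphi$ in $W^{1,p}(\Omega)$.

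For (ii), pass to a subsequence along which $\FF_j\to\FF$ a.e.\ and $\sigma_j$ converges weakly$^*$ to some $\sigma$. Fatou's lemma applies to the first integral in \eqref{eq:adm}, and the other two integrals converge.
\end{proof}

\begin{remark}
In a uniform domain, Lemma \ref{lem:class} covers all finite-energy solutions with measure data, and the solutions obtained from them by approximation in the manner of Boccardo and Gallou\"et \cite{BG}. In particular, it covers the functions considered in \cite[Definition 2.1]{HK}, whose truncations lie in $W^{1,p}(\Omega)$ by \cite[Theorem 3.1]{HK}. For the Laplacian in a smooth domain, these are all the functions appearing in (P1)--(P2); see \cite{BP08,HK}.
\end{remark}

\begin{lemma}\label{lem:levels}
Let $(u,\FF)$ be admissible. For $t\in\R$, set $\FF_t=\one_{\{u>t\}}\FF$.
\begin{enumerate}
\item[\rm(i)] Inequality \eqref{eq:adm} holds, with $g$ in place of $h'$, whenever $|h|\le1$ and $h(s)=h(0)+\int_0^sg$ for a bounded lower semicontinuous function $g\ge0$.
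\item[\rm(ii)] The fields $\FF$ and $\FF_t$ lie in $\DM$, with $|\mu_\FF|\le\sigma$ and $\mu_{\FF_t}\le\sigma$.
\item[\rm(iii)] The pairs $(-u,-\FF)$ and $((u-t)^+,\FF_t)$ are admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $g_k\in C_{\rm c}(\R)$ with $0\le g_k\uparrow g$, and apply \eqref{eq:adm} to $h_k(s)=h(0)+\int_0^sg_k$, which lies between $h(0)$ and $h(s)$. Then use monotone convergence in the first integral and dominated convergence in the second.

For (ii), the choices $h\equiv\pm1$ give the assertion on $\FF$. Discarding the first integral in \eqref{eq:adm} and letting $h\to\one_{(t,\infty)}$ pointwise, we obtain $\int_\Omega\FF_t\cdot\nabla\varphi\dd y\le\int\varphi\dd\sigma$. A non-negative distribution is a Radon measure, so the divergence of the zero extension of $\FF_t$ is a Radon measure. It is finite because it has compact support.

For (iii), replacing $h(s)$ by $-h(-s)$ shows that $(-u,-\FF)$ is admissible. Set $v=(u-t)^+$, so that $(v,\FF_t)$ is an elliptic pair. Given $h$ as in Definition \ref{def:pair}, part (i) applies to $\tilde h(s)=\frac12\big(h((s-t)^+)-h(0)\big)$. Therefore
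\[
\int_\Omega\FF_t\cdot\nabla(h(v)\varphi)\dd y
=2\int_\Omega\FF\cdot\nabla(\tilde h(u)\varphi)\dd y+h(0)\int\varphi\dd\mu_{\FF_t}
\le\int\varphi\dd(2\sigma+|\mu_{\FF_t}|).\qedhere
\]
\end{proof}

\section{Boundary Kato Identity I: Main Results and Connections}\label{sec:main}

\subsection{Connections to two-phase problems}
Since $\nabla u=0$ a.e.\ on each level set of $u$, condition \eqref{eq:ell} gives
\begin{equation}\label{eq:split}
\FF=\one_{\{u>t\}}\FF+\one_{\{u<t\}}\FF\qquad\text{for any }t\in\R.
\end{equation}
The difficulty in (P1)--(P2) is to exclude cancellation between the normal traces of these two fields. For bounded fields and sets of finite perimeter, product rules for traces on rectifiable sets are available \cite{ACM}. Here the field is unbounded, nothing is assumed about the perimeter of $\{u>t\}$, and $\partial\Omega$ need not be rectifiable.

In the model case where $u^+$ and $u^-$ are Green potentials of two disjoint subdomains, the two traces are, up to sign, averages of their harmonic measures restricted to $\partial\Omega$. Bishop \cite{Bishop} used the mutual singularity of such restrictions to characterize Poissonian domains. The structure of the common part of two harmonic measures was analyzed by Kenig, Preiss and Toro \cite{KPT} and by Azzam, Mourgoglou, Tolsa and Volberg \cite{AMTV}, using monotonicity formulas and the classification of blow-up limits. These tools are not available under \eqref{eq:ell} alone. Even in a disk, the elliptic measure of a linear operator can be singular with respect to length \cite{CFK}. From this circle of ideas we use only the device of working at points of differentiation of the measures involved.

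\subsection{Statement of the main theorems}

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded John domain, let $\Gamma\subset\partial\Omega$ be a Borel set of one-sided points, and let $(u,\FF)$ be an admissible elliptic pair. Then $u$ has an approximate limit $u^*(x)\in[-\infty,\infty]$ at $|\FF\cdot\nu|$--a.e.\ $x\in\Gamma$. Moreover, for every $t\in\R$,
\begin{equation}\label{eq:main}
(\one_{\{u>t\}}\FF)\cdot\nu=\one_{P_t}\,(\FF\cdot\nu)=\one_{\{u^*>t\}}\,(\FF\cdot\nu)-\one_{\{u^*=t\}}\,(\FF\cdot\nu)^-
\end{equation}
as measures on $\Gamma$, where $P_t$ is the set of points of $\Gamma$ at which $\{u\le t\}$ has density zero. If $\Omega$ is uniform, one can take $\Gamma=\partial\Omega$.
\end{theorem}

This will be derived in \S\ref{sec:proof} from the following result, whose proof occupies \S\ref{sec:est}--\S\ref{sec:density}.

\begin{theorem}[Density of the zero set]\label{thm:density}
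Let $\Omega$ be a bounded John domain, and let $(v,\GG)$ be an admissible elliptic pair with $v\ge0$. Then $\{v=0\}$ has density zero at every one-sided point of $\partial\Omega$ outside a $|\GG\cdot\nu|$--null set.
\end{theorem}

\section{Boundary Kato Identity II: Estimates for Non-Negative Pairs}\label{sec:est}

In this section and the next, $\Omega$ and $(v,\GG)$ are as in Theorem \ref{thm:density}, and $\sigma$ is a measure for which this pair satisfies \eqref{eq:adm}. The test functions below are the classical ones of Moser \cite{Moser}, used for measure data in \cite{BG,KM}. What matters for us is how the estimates depend on $\sigma$.

\subsection{Estimates up to the boundary}

\begin{lemma}\label{lem:cacc}
For $\alpha,\ell>0$ and $0\le\zeta\in C^1_{\rm c}(\R^n)$,
\begin{equation}\label{eq:cacc}
\int_\Omega\frac{|\nabla v|^p\,\zeta^p}{(\ell+v)^{1+\alpha}}\dd y
\le C\int_\Omega(\ell+v)^{p-1-\alpha}|\nabla\zeta|^p\dd y+C\ell^{-\alpha}\int\zeta^p\dd\sigma,
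\end{equation}
where $C=C(p,\Lambda,\alpha)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:levels}(i) with $h(s)=-\ell^\alpha(\ell+s^+)^{-\alpha}$ and $\varphi=\zeta^p$. Since $\nabla v=0$ a.e.\ on $\{v=0\}$, we obtain
\[
\frac\alpha\Lambda\int_\Omega\frac{|\nabla v|^p\,\zeta^p}{(\ell+v)^{1+\alpha}}\dd y
\le p\Lambda\int_\Omega\frac{|\nabla v|^{p-1}\zeta^{p-1}|\nabla\zeta|}{(\ell+v)^{\alpha}}\dd y+\ell^{-\alpha}\int\zeta^p\dd\sigma.
\]
Both sides are finite, because $|\nabla v|^{p-1}\le\Lambda|\GG|$. Young's inequality now gives \eqref{eq:cacc}.
\end{proof}

We fix $\beta\in(0,p-1)$ so small that
\[
\gamma:=p-1-\beta\quad\text{and}\quad\tau:=\frac{(p-1)(1+\beta)}{\gamma}\quad\text{satisfy}\quad 1<\tau<\min\Big\{p,\frac n{n-1}\Big\}.
\]
Then
\begin{equation}\label{eq:a}
a:=\frac{p-1}{p}+\frac{\tau}{p^2}\in(0,1).
\end{equation}

Observe that $v^\gamma\in L^1(\Omega)$. Indeed, set $w_k=\min\{(1+v)^{\gamma/p},k\}$. By \eqref{eq:cacc} with $\alpha=\beta$ and $\zeta=1$ on $\Omega$, the gradients $\nabla w_k$ are bounded in $L^p(\Omega)$. The functions $w_k$ are uniformly bounded on a fixed set of positive measure, so they are bounded in $L^p(\Omega)$ by the Poincar\'e inequality in \eqref{eq:sob}.

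Fix $x\in\partial\Omega$, write $B_r=B_r(x)$ and $\Omega_r=\Omega_r(x)$, and define
\begin{gather*}
M(r)=\Big(r^{-n}\int_{\Omega_r}v^\gamma\dd y\Big)^{1/\gamma},\qquad
S(r)=\big(r^{p-n}\sigma(B_r)\big)^{1/(p-1)},\\
E(r)=\big(r^{p-n}\sigma(\Omega_r)\big)^{1/(p-1)},\qquad \Phi(r)=M(r)+S(r).
\end{gather*}
Thus $S$ accounts for all the sources and $E$ only for the interior ones. Each $\Psi\in\{M,S,E,\Phi\}$ satisfies
\begin{equation}\label{eq:mono}
\Psi(r)\le C(n,p,N)\,\Psi(R)\qquad\text{for }r\le R\le Nr.
\end{equation}

\begin{lemma}\label{lem:up}
Let $r\le1$, let $\ell>0$ satisfy $\ell\ge M(2r)$, and set $s=(S(2r)/\ell)^{p-1}$. Then
\begin{align}
r^{-n}\int_{\Omega_r}(\ell+v)^{\gamma\tau}\dd y&\le C\ell^{\gamma\tau}(1+s)^{\tau/p},\label{eq:higher}\\
r^{p-1-n}\int_{\Omega_r}|\GG|\dd y&\le C\ell^{p-1}(1+s)^a,\label{eq:flux}
\end{align}
where $C=C(n,p,\Lambda,\Omega)$.
\end{lemma}

\begin{proof}
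Take $\zeta\in C^1_{\rm c}(B_{2r})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_r$, and $|\nabla\zeta|\le2/r$. Set $f=(\ell+v)^\gamma$, so that $\int_{\Omega_{2r}}f\dd y\le Cr^n\ell^\gamma$. Lemma \ref{lem:cacc} gives
\[
I:=\int_\Omega\frac{|\nabla v|^p\,\zeta^p}{(\ell+v)^{1+\beta}}\dd y\le Cr^{n-p}\ell^\gamma(1+s).
\]
Since $|\nabla f|=\gamma|\nabla v|(\ell+v)^{-(1+\beta)/p}f^{(p-1)/p}$, H\"older's inequality yields
\[
\int_\Omega\zeta|\nabla f|\dd y\le\gamma I^{1/p}\Big(\int_{\Omega_{2r}}f\dd y\Big)^{(p-1)/p}\le Cr^{n-1}\ell^\gamma(1+s)^{1/p}.
\]
Truncating $f$ and passing to the limit, we see that $\zeta f\in W^{1,1}(\Omega)$, and its norm obeys the same bound. By \eqref{eq:sob},
\[
\Big(r^{-n}\int_{\Omega_r}f^{n/(n-1)}\dd y\Big)^{(n-1)/n}\le C\ell^\gamma(1+s)^{1/p}.
\]
As $\tau<n/(n-1)$, this implies \eqref{eq:higher}. Finally, $(p-1)(1+\beta)=\gamma\tau$, so that
\[
\int_{\Omega_r}|\GG|\dd y\le\Lambda I^{(p-1)/p}\Big(\int_{\Omega_r}(\ell+v)^{\gamma\tau}\dd y\Big)^{1/p}\le Cr^{n-p+1}\ell^{p-1}(1+s)^a.\qedhere
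\]
\end{proof}

\subsection{A Harnack inequality in measure}
The next estimate involves only the interior part of $\sigma$. It is the only place where one-sidedness is used.

\begin{lemma}\label{lem:harnack}
Let $x$ be one-sided with constant $K$. For every $\delta>0$ there are $H_\delta,r_\delta>0$ such that, whenever $r<r_\delta$ and $\ell\ge E(2Kr)$,
\[
|\{v\le\ell\}\cap\Omega_r|\ge\delta r^n\quad\Longrightarrow\quad|\{v>H_\delta\ell\}\cap\Omega_r|\le\delta r^n.
\]
\end{lemma}

\begin{proof}
We may assume that $\ell>0$, since the case $\ell=0$ follows by letting $\ell\downarrow0$. Take $\eta$ from Lemma \ref{lem:john}(ii) with $\eps=\delta/2$, take $\eta'$ from Definition \ref{def:onesided}, and let $r<r_\delta:=\min\{r_0,\eta'\}$. The set $D=\{y\in\Omega_r:d(y)\ge\eta r\}$ satisfies
\begin{equation}\label{eq:D}
|\Omega_r\setminus D|\le\tfrac12\delta r^n,\qquad|D\cap\{v\le\ell\}|\ge\tfrac12\delta r^n,
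\end{equation}
and it lies in a connected subset $Z$ of $\{y\in\Omega_{Kr}:d(y)\ge\eta'r\}$. The constants in this proof may depend on $\delta$, but not on $r$ or $\ell$.

Let $\rho=\eta'r/8$, and let $\{z_i\}$ be a maximal $\rho$-separated subset of $Z$. It has at most $C$ elements, the balls $B^i=B_\rho(z_i)$ cover $Z$, and $4B^i\subset\Omega_{2Kr}$. Set $w=\log(1+v/\ell)$, which is integrable. Apply Lemma \ref{lem:cacc} with $\alpha=p-1$ and a cutoff that equals $1$ on $3B^i$ and is supported in $4B^i$. This gives
\[
\int_{3B^i}|\nabla w|^p\dd y\le C\rho^{n-p}+C\ell^{1-p}\sigma(\Omega_{2Kr})\le Cr^{n-p}.
\]
By the Poincar\'e inequality on a ball, $\int_{3B^i}|w-w_i|\dd y\le Cr^n$, where $w_i$ is the mean of $w$ on $3B^i$. If $B^i$ meets $B^k$, then $B^k\subset3B^i\cap3B^k$, and hence $|w_i-w_k|\le C$. Since $Z$ is connected, any two of the balls are linked by a chain of intersecting ones. Thus there is a constant $C_1>0$ such that
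\[
\int_D|w-w_1|\dd y\le C_1r^n.
\]
We have $w\le\log2$ on $\{v\le\ell\}$, so \eqref{eq:D} gives $w_1\le\log2+2C_1/\delta$. Set $H_\delta=2e^{4C_1/\delta}$. On $\{v>H_\delta\ell\}$ we have $w-w_1>2C_1/\delta$, and therefore $|D\cap\{v>H_\delta\ell\}|\le\frac12\delta r^n$. Together with \eqref{eq:D}, this proves the lemma.
\end{proof}

\section{Boundary Kato Identity III: Density of the Zero Set}\label{sec:density}

The measure $\sigma$ need not be doubling, and the estimates of \S\ref{sec:est} relate different scales. The following elementary lemma allows us to combine them.

\begin{lemma}\label{lem:seq}
Let $\Phi_j$, $b_j$ and $\eps_j$ be non-negative numbers with $\eps_j\to0$. Assume the following.
\begin{enumerate}
\item[\rm(a)] There are $c,\rho>0$ such that $\Phi_j\ge c\rho^j$ for all large $j$.
\item[\rm(b)] There is $H>0$ such that $b_{j-1}\le Hb_j+\eps_j\Phi_{j-2}$ for all large $j$.
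\item[\rm(c)] For every $\theta>0$ there is $C_\theta>0$ such that $\Phi_j\le\theta\Phi_{j-1}+C_\theta b_j$ for all large $j$.
\end{enumerate}
Then there is $C$ such that $\Phi_{j-1}\le Cb_j$ for all large $j$.
\end{lemma}

\begin{proof}
Fix $Q>\max\{4H,1/\rho\}$, and set $X_j=Q^j\Phi_j$ and $Y_j=Q^jb_j$. Then $X_j\to\infty$ by (a). Let $C_0$ be the constant in (c) for $\theta=1/(2Q)$. There is $J$ such that
\begin{equation}\label{eq:XY}
X_j\le\tfrac12X_{j-1}+C_0Y_j,\qquad Y_{j-1}\le\tfrac14Y_j+\tfrac1{12C_0}X_{j-2}\qquad\text{for }j\ge J.
\end{equation}
Put $Y_j^*=\max_{J\le i\le j}Y_i$. By induction on $i$, the first inequality gives $X_i\le X_{J-1}+2C_0Y_j^*$ for $J-1\le i\le j$. Hence $Y_j^*\to\infty$ and, for all large $j$,
\begin{equation}\label{eq:Xbound}
X_i\le3C_0Y_j^*\qquad\text{for }J-1\le i\le j.
\end{equation}
For such $j$, the second inequality in \eqref{eq:XY} gives $Y_{i-1}\le\frac12Y_j^*$ for $J+1\le i\le j$. The maximum defining $Y_j^*$ is therefore attained at $i=j$. Now \eqref{eq:Xbound} yields $X_{j-1}\le3C_0Y_j$, that is, $\Phi_{j-1}\le3C_0Q\,b_j$.
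\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
The argument has five steps.

\smallskip
{\bf 1}. By Lemma \ref{lem:levels}(ii), $|\mu_\GG|\le\sigma$. We apply the Besicovitch differentiation theorem \cite[Theorem 2.22]{AFP} to the measures $\sigma\res\Omega$, $\mu_\GG$ and $\mathcal L^n$, each with respect to $\sigma$. It shows that $|\GG\cdot\nu|$--a.e.\ $x\in\partial\Omega$ satisfies
\begin{equation}\label{eq:good}
\lim_{r\to0}\frac{\sigma(\Omega_r)}{\sigma(B_r)}=0,\qquad
\lambda:=\lim_{r\to0}\frac{\mu_\GG(B_r)}{\sigma(B_r)}\ne0,\qquad
\liminf_{r\to0}\frac{\sigma(B_r)}{r^n}>0.
\end{equation}
Fix a one-sided point $x$ with these properties, let $K$ be its constant, and set $L=8K$. In what follows, $r$ is small, and $C$ may depend on $x$ but not on $r$ or on the parameters $\delta$ and $\theta$. By \eqref{eq:good},
\begin{equation}\label{eq:Esmall}
E(r)=o(\Phi(r)),\qquad\Phi(r)\ge S(r)\ge C^{-1}r^{p/(p-1)}.
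\end{equation}
We also introduce the median
\[
b(r)=\min\big\{t\ge0\,:\,|\{v>t\}\cap\Omega_r|\le\tfrac12|\Omega_r|\big\}.
\]
By Lemma \ref{lem:john}(i),
\begin{equation}\label{eq:median}
|\{v\le b(r)\}\cap\Omega_r|\ge c_1r^n,\qquad\text{and}\qquad b(r)\le t\ \text{ if }\ |\{v>t\}\cap\Omega_r|\le c_1r^n.
\end{equation}

\smallskip
{\bf 2}. We first bound $\Phi$ in terms of $M$. For small $t$, the number $\mu_\GG(B_t)$ has the sign of $\lambda$ and has modulus at least $\frac12|\lambda|\sigma(B_t)$. Thus \eqref{eq:coarea} gives
\[
\tfrac12|\lambda|\,r\,\sigma(B_r)\le\int_{\Omega_{2r}}|\GG|\dd y.
\]
Using \eqref{eq:flux} at the scale $2r$, we obtain $S(r)\le C\ell^{1-a}(\ell+S(4r))^a$ for every $\ell>M(4r)$. Let $\ell\downarrow M(4r)$. Since also $M(r)\le CM(4r)$, it follows from \eqref{eq:mono} that
\[
\Phi(r)\le CM(4r)^{1-a}\Phi(Lr)^a.
\]
By \eqref{eq:a} and Young's inequality, for every $\theta>0$ there is $C'_\theta>0$ such that
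\begin{equation}\label{eq:step2}
\Phi(r)\le\tfrac12\theta\,\Phi(Lr)+C'_\theta M(4r).
\end{equation}

\smallskip
{\bf 3}. We next bound $M$ in terms of the median. Let $0<\delta\le c_1$. By \eqref{eq:median} and Lemma \ref{lem:harnack} at the scale $4r<r_\delta$, we have $v\le H_\delta\big(b(4r)+E(Lr)\big)$ in $\Omega_{4r}$ outside a set $W$ with $|W|\le\delta(4r)^n$. By H\"older's inequality and \eqref{eq:higher} at the scale $4r$ with $\ell=\Phi(8r)$,
\[
(4r)^{-n}\int_Wv^\gamma\dd y\le C\delta^{(\tau-1)/\tau}\Phi(8r)^\gamma.
\]
Consequently,
\[
M(4r)\le CH_\delta\big(b(4r)+E(Lr)\big)+C\delta^{(\tau-1)/(\gamma\tau)}\Phi(Lr).
\]
Given $\theta$, choose $\delta$ so that the last term is at most $\theta\Phi(Lr)/(4C'_\theta)$. By \eqref{eq:Esmall}, the term $CH_\delta E(Lr)$ obeys the same bound when $r$ is small enough. Substituting into \eqref{eq:step2}, we find $C_\theta$ such that
\begin{equation}\label{eq:step3}
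\Phi(r)\le\theta\,\Phi(Lr)+C_\theta\,b(4r)\qquad\text{for all sufficiently small }r.
\end{equation}

\smallskip
{\bf 4}. We now compare consecutive medians. Apply Lemma \ref{lem:harnack} at the scale $4Lr$, with $\delta=c_1L^{-n}$ and $\ell=b(4r)+E(L^2r)$; note that $2K\cdot4Lr=L^2r$. Its hypothesis holds by the first part of \eqref{eq:median}. The second part of \eqref{eq:median} then gives
\begin{equation}\label{eq:step4}
b(4Lr)\le H\big(b(4r)+E(L^2r)\big),
\end{equation}
where $H=H_{c_1L^{-n}}$ does not depend on $\theta$.

\smallskip
{\bf 5}. Set $r_j=L^{-j}$, $\Phi_j=\Phi(r_j)$ and $b_j=b(4r_j)$. By \eqref{eq:Esmall}, \eqref{eq:step3} and \eqref{eq:step4}, Lemma \ref{lem:seq} applies with $\eps_j=HE(r_{j-2})/\Phi_{j-2}$. Hence $\Phi_{j-1}\le Cb_j$ for large $j$. In particular,
\begin{equation}\label{eq:final}
b_j>0\quad\text{for large }j,\qquad E(r_{j-1})=o(b_j).
\end{equation}
Let $0<\delta\le c_1$, and suppose that $|\{v=0\}\cap\Omega_{4r_j}|\ge\delta(4r_j)^n$ for infinitely many $j$. For large such $j$, Lemma \ref{lem:harnack} at the scale $4r_j$ with $\ell=E(r_{j-1})$, combined with \eqref{eq:median}, gives $b_j\le H_\delta E(r_{j-1})$. This contradicts \eqref{eq:final}. Therefore $|\{v=0\}\cap\Omega_{4r_j}|=o(r_j^n)$. Since the radii $4r_j$ form a geometric sequence, $\{v=0\}$ has density zero at $x$.
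\end{proof}

\section{Boundary Kato Identity IV: Proof of the Identity and Applications}\label{sec:proof}

\subsection{Proof of the identity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The argument has three steps.

\smallskip
{\bf 1}. Let $m$, $m_{>t}$ and $m_{<t}$ be the restrictions to $\Gamma$ of the normal traces of $\FF$, $\one_{\{u>t\}}\FF$ and $\one_{\{u<t\}}\FF$. They exist by Lemma \ref{lem:levels}, and $m=m_{>t}+m_{<t}$ by \eqref{eq:split}. Let $N_t$ be the set of points of $\Gamma$ at which $\{u\ge t\}$ has density zero. The sets $P_t$ and $N_t$ are Borel, and they are disjoint by Lemma \ref{lem:john}(i).

By Lemma \ref{lem:levels}(iii), Theorem \ref{thm:density} applies to the pairs $((u-t)^+,\one_{\{u>t\}}\FF)$ and $((t-u)^+,-\one_{\{u<t\}}\FF)$. It shows that $m_{>t}$ is concentrated on $P_t$ and that $m_{<t}$ is concentrated on $N_t$. Hence, for every $t\in\R$,
\begin{equation}\label{eq:restr}
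m_{>t}=m\res P_t,\qquad m_{<t}=m\res N_t,\qquad|m|\big(\Gamma\setminus(P_t\cup N_t)\big)=0.
\end{equation}
This is the first equality in \eqref{eq:main}.

\smallskip
{\bf 2}. The Borel set $\Gamma'=\bigcap_{t\in\mathbb Q}(P_t\cup N_t)$ has full $|m|$--measure. For $x\in\Gamma'$, define
\[
u^*(x)=\sup\{t\in\mathbb Q\,:\,x\in P_t\}\in[-\infty,\infty].
\]
This is a Borel function. Since $P_t$ decreases and $N_t$ increases with $t$,
\begin{equation}\label{eq:incl}
\{u^*>t\}\subset P_t,\qquad\{u^*<t\}\subset N_t\qquad\text{for any }t\in\R.
\end{equation}
Thus $u^*(x)$ is the approximate limit of $u$ at $x$. By \eqref{eq:restr}--\eqref{eq:incl}, the second equality in \eqref{eq:main} holds outside the set $Z=\{x\in\Gamma':u^*(x)=t\}$.

\smallskip
{\bf 3}. It remains to identify $m_{>t}\res Z$. For $s>t$ we have $Z\subset N_s$, so that $\mu_{\FF_s}\res Z=0$ by \eqref{eq:restr}. Together with Lemma \ref{lem:levels}(ii), this gives
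\[
\int_\Omega\FF_s\cdot\nabla\varphi\dd y\le\int_{\R^n\setminus Z}\varphi\dd\sigma\qquad\text{for }0\le\varphi\in C^1_{\rm c}(\R^n).
\]
As $s\downarrow t$, the fields $\FF_s$ converge to $\FF_t$ in $L^1$. Hence $\mu_{\FF_t}\le\sigma\res(\R^n\setminus Z)$, and so $m_{>t}\res Z\le0$. The same argument for $(-u,-\FF)$ at the level $-t$ gives $m_{<t}\res Z\ge0$. These two measures are mutually singular and add up to $m\res Z$. By uniqueness of the Jordan decomposition, $m_{>t}\res Z=-m^-\res Z$.
\end{proof}

\subsection{Consequences of the main theorems}
We begin with the two problems from the introduction.

\begin{corollary}[Solution of {\rm(P1)} and {\rm(P2)}]
Let $(u,\FF)$ be an admissible elliptic pair in a bounded uniform domain $\Omega$. Then
\[
|(\one_{\{u>0\}}\FF)\cdot\nu|+|(\one_{\{u<0\}}\FF)\cdot\nu|=|\FF\cdot\nu|\qquad\text{as measures on }\partial\Omega.
\]
If, in addition, $\Omega$ is Lipschitz, $u\in W^{1,1}(\Omega)$, and $\FF\cdot\nu=g\,\mathcal H^{n-1}\res\partial\Omega$, then
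\[
(\one_{\{u>0\}}\FF)\cdot\nu=\big(\one_{\{\operatorname{Tr}u>0\}}\,g+\one_{\{\operatorname{Tr}u=0\}}\min\{g,0\}\big)\,\mathcal H^{n-1}\res\partial\Omega,
\]
where $\operatorname{Tr}u$ is the Sobolev trace of $u$.
\end{corollary}

\begin{proof}
The first assertion follows from \eqref{eq:restr}. The second follows from \eqref{eq:main}, because $\operatorname{Tr}u$ is the approximate limit of $u$ at $\mathcal H^{n-1}$--a.e.\ boundary point \cite[Theorem 3.87]{AFP}.
\end{proof}

For linear operators we can compute the conormal derivative of a maximum.

\begin{corollary}
Let $\Omega$ be a bounded uniform domain, and let $A$ be a bounded, measurable, uniformly elliptic matrix field, not necessarily symmetric. Let $u_1,u_2\in W^{1,2}(\Omega)$ satisfy $A\nabla u_i\in\DM$, and set $w=\max\{u_1,u_2\}$. Then $A\nabla w\in\DM$ and
\[
(A\nabla w)\cdot\nu=\one_P\,(A\nabla u_1)\cdot\nu+\one_{\partial\Omega\setminus P}\,(A\nabla u_2)\cdot\nu,
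\]
where $P$ is the set of boundary points at which $\{u_1\le u_2\}$ has density zero.
\end{corollary}

\begin{proof}
Write $w=u_2+(u_1-u_2)^+$. The pair $(u_1-u_2,A\nabla(u_1-u_2))$ is admissible by Lemma \ref{lem:class}(i), so Theorem \ref{thm:main} applies to it.
\end{proof}

Finally, we obtain a nonlinear form of the mutual singularity studied in \cite{Bishop}, in which even the exponents of the two equations may differ.

\begin{corollary}
Let $V_1$ and $V_2$ be disjoint open subsets of a bounded uniform domain $\Omega$. For $i=1,2$, let $(v_i,\GG_i)$ be an elliptic pair in $\Omega$ with exponent $p_i$, where $0\le v_i\in W_0^{1,p_i}(V_i)$ is extended by zero. Assume that $-\div\GG_i=f_i$ in $V_i$ with $f_i\in L^\infty(V_i)$. Then $\GG_i\in\DM$, and the measures $\GG_1\cdot\nu$ and $\GG_2\cdot\nu$ are mutually singular.
\end{corollary}

\begin{proof}
For $0\le\varphi\in C^1_{\rm c}(\R^n)$, test the equation with $\varphi\min\{v_i/\eps,1\}$, discard the non-negative term containing $\nabla v_i$, and let $\eps\to0$. Since $\GG_i=0$ a.e.\ on $\{v_i=0\}$, this gives $\int_\Omega\GG_i\cdot\nabla\varphi\dd y\le\int_{V_i}|f_i|\varphi\dd y$. As in the proof of Lemma \ref{lem:levels}(ii), $\GG_i\in\DM$. Both pairs are then admissible by Lemma \ref{lem:class}(i). The sets $\{v_1=0\}$ and $\{v_2=0\}$ cover $\Omega$, so they cannot both have density zero at a boundary point. The conclusion follows from Theorem \ref{thm:density}.
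\end{proof}

\section{Remarks on the Hypotheses}\label{sec:ex}

The following examples show that one-sidedness, the John condition and admissibility cannot be omitted from Theorem \ref{thm:main}.

\begin{example}
Let $\Sigma\subset\{y_n=0\}\cap\overline{B_{1/2}(0)}$ be compact with $\mathcal H^{n-1}(\Sigma)>0$. Then $\Omega=B_1(0)\setminus\Sigma$ is a John domain. The pair $u=y_n$, $\FF=e_n$ is admissible for every $p$, with $\sigma=\mathcal H^{n-1}\res\partial B_1(0)$. On $\Sigma$ we have
\[
\FF\cdot\nu=0,\qquad(\one_{\{u>0\}}\FF)\cdot\nu=-\mathcal H^{n-1}\res\Sigma,
\]
so (P1) fails. When $n=2$, the set $\Sigma$ can be chosen removable for $W^{1,2}$ (see \cite{AB,Kos}). Thus (P1) can fail for the Laplacian in a John domain that is also a $W^{1,2}$-extension domain.
\end{example}

\begin{example}
Let $\Omega\subset\R^2$ be a bounded domain that coincides in $B_1(0)$ with the union of the half-plane $\{y_1<0\}$ and the cusp $\{y_1>0,\ |y_2|<y_1^2\}$. The origin is one-sided, because the points of the cusp in $B_r(0)$ satisfy $d(y)\le r^2$. However, $\Omega$ is not a John domain. Define
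\[
\begin{aligned}
&u=\frac1\pi\log\frac1{2|y|},&&\FF=\nabla u&&\text{if }y_1<0\text{ and }|y|<\tfrac12,\\
&u=1-\frac1{2y_1},&&\FF=\frac1{2y_1^2}\Big(1,\frac{2y_2}{y_1}\Big)&&\text{if }0<y_1<\tfrac12\text{ and }|y_2|<y_1^2,
\end{aligned}
\]
and let both vanish elsewhere. This is an elliptic pair with $p=2$. In each of the two regions, $\FF$ is divergence-free, is tangent to $\partial\Omega$, and has flux of modulus one through the level curves of $u$. Integration by parts in each region shows that $(T_k(u),\one_{\{|u|<k\}}\FF)$ is admissible with a measure of mass $4$. Hence $(u,\FF)$ is admissible by Lemma \ref{lem:class}(ii). The normal traces of $\one_{\{u>0\}}\FF$ and $\one_{\{u<0\}}\FF$ are $\delta_0$ and $-\delta_0$. Thus $\FF\cdot\nu=0$, and (P1) fails at the origin.
\end{example}

\begin{example}
In polar coordinates, consider the Lipschitz domain $\Omega=\{0<r<1,\ 0<\phi<3\pi/2\}$ and the harmonic function $u=r^{-2/3}\cos(2\phi/3)\in W^{1,1}(\Omega)$. Its normal derivative vanishes on the two straight sides and is bounded on the circular side. Since $\cos(2\phi/3)$ has mean zero, the integral of $\varphi\,\partial_ru$ over $\Omega\cap\partial B_\eps(0)$ is $O(\eps^{1/3})$ for every $\varphi\in C^1_{\rm c}(\R^2)$. Hence $\nabla u\in\DM$. On the other hand, in $\Omega$,
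\[
\Delta u^+=\tfrac23r^{-5/3}\,\mathcal H^1\res\{\phi=3\pi/4\},
\]
which has infinite mass. Thus $\nabla u^+\notin\DM$. Outside smooth domains, a restriction such as Definition \ref{def:pair} is therefore needed even for the Laplacian.
\end{example}

\end{document}
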